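# Rigidity of free Lie algebras: arbitrary coefficient rings, and recovery from the automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every automorphism of the category of free Lie algebras over an arbitrary commutative ring is semi-inner. The same holds for isomorphisms between endomorphism semigroups of free Lie algebras of any rank at least two. Over a field that is not algebraic over a finite field, the invertible endomorphisms already suffice: every abstract automorphism of the automorphism group of a free Lie algebra of finite rank $n\ge4$ is semi-inner. The bound $n\ge4$ is sharp.

## 1. Results

Coefficient rings are commutative, unital and nonzero. We write $L_K(X)$ for the free Lie $K$-algebra on $X$, and $\mathrm{Lie}_K$ for the category of Lie $K$-algebras.

A *semi-isomorphism* from a $K$-algebra to a $K'$-algebra is an isomorphism $t$ of Lie rings such that $t(\lambda u)=\sigma(\lambda)t(u)$ for a ring isomorphism $\sigma:K\to K'$. A functor $\Phi$ is *semi-inner* if there are semi-isomorphisms $t_A:A\to\Phi(A)$, with a common $\sigma$, such that $\Phi(\alpha)=t_B\alpha t_A^{-1}$ for every $\alpha:A\to B$. The term has the same meaning for isomorphisms of endomorphism semigroups and of automorphism groups.

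### Previous results

Mashevitzky, B. Plotkin and E. Plotkin [MPP] proved that, over an infinite field, every automorphism of the category of finitely generated free Lie algebras is semi-inner. They proved the same for $\operatorname{End}L$ in rank two, and Zhitomirski [Zh] extended this to higher ranks.

The strongest result I know of is due to Lipyanski [Li, Theorems A and C]. It gives both statements, in finite rank, over $R_1MF$-domains. These are the domains over which every matrix of rank one is the product of a column and a row. This class excludes all rings with zero divisors, and Dedekind domains such as $\mathbb Z[\sqrt{-5}]$. Over that ring the statement about $\operatorname{End}L$ is false for free *abelian* Lie algebras [Li, Example 5.4].

Automorphisms of automorphism groups have been studied for free groups [DF], and for polynomial and free associative algebras [KS, KYE]. For free Lie algebras I know of a description only in rank at most two, where the group is a general linear group.

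### New results

**Theorem A.** Let $K,K'$ be arbitrary commutative rings. Let $L=L_K(X)$, where $X$ is finite or infinite and $|X|\ge2$, and let $L'$ be any free Lie $K'$-algebra. Every semigroup isomorphism $\operatorname{End}L\to\operatorname{End}L'$ is conjugation by a unique semi-isomorphism $L\to L'$.

**Corollary.**

1. Let $\mathcal C$ be a full subcategory of $\mathrm{Lie}_K$ containing a free algebra $L$ of rank at least two. Every fully faithful functor $\Phi:\mathcal C\to\mathrm{Lie}_{K'}$ with $\Phi(L)$ free is semi-inner.
2. For every commutative ring $K$, every automorphism of the category of finitely generated free Lie $K$-algebras is semi-inner. The outer automorphism group of this category is $\operatorname{Aut}K$.
3. Every equivalence $\mathrm{Lie}_K\to\mathrm{Lie}_{K'}$ is semi-inner.

The second theorem uses only the invertible endomorphisms of a single object. No continuity or algebraicity is assumed.

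**Theorem B.** Let $k$ be a field that is not algebraic over a finite field, for example any field of characteristic zero. Let $L$ be the free Lie $k$-algebra of finite rank $n\ge4$, and let $L'$ be a free Lie algebra of finite rank over any field. Every group isomorphism $\operatorname{Aut}L\to\operatorname{Aut}L'$ is conjugation by a unique semi-isomorphism $L\to L'$. In particular,
$$\operatorname{Aut}(\operatorname{Aut}L)\cong\operatorname{Aut}L\rtimes\operatorname{Aut}k.$$
For $n=1,2,3$, the group $\operatorname{Aut}L$ has automorphisms that are not semi-inner.

So for $n\ge4$ and these fields, the restriction map $\operatorname{Aut}(\operatorname{End}L)\to\operatorname{Aut}(\operatorname{Aut}L)$ considered in [MPP] is bijective. Over $\mathbb Q$ or $\mathbb R$ the group $\operatorname{Aut}L$ is then complete, which is a Lie analogue of the Dyer–Formanek theorem. I do not settle Theorem B for algebraic extensions of finite fields.

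Several ideas are borrowed. Transporting operations along a bijection is the method of [PZ, Zh, Li]. Recognizing elementary automorphisms by their centralizers in a torus follows [KS, KYE]. Section 4 adapts Poincaré's argument that the linearizing map of an expanding polynomial map is entire, and combines it with the product formula in the spirit of É. Borel's rationality criterion.

## 2. Two lemmas on Lie polynomials

We use the following standard facts [Bo, Ch. II, §§2–3]. The algebra $L_K(X)=K\otimes L_{\mathbb Z}(X)$ is a multigraded free $K$-module, and it embeds in the free associative algebra $K\langle X\rangle$. By the *elimination theorem*, the ideal generated by $X$ in $L_K(X\sqcup\{z\})$ is free on the elements $(\operatorname{ad}z)^ix$, for $x\in X$ and $i\ge0$. In particular, a free algebra of rank two contains free algebras of every finite rank.

**Lemma 1.** Let $R$ be a commutative ring and $S,B\in L_R(x,y)$. Suppose that $S\equiv x+y$ modulo degree $\ge2$, and that $B\equiv a[x,y]$ modulo degree $\ge3$, with $a\in R^\times$. Suppose also that, in $L_R(x,y,z)$,
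$$B(z,S(x,y))=S(B(z,x),B(z,y)),\qquad B(S(x,y),z)=S(B(x,z),B(y,z)).$$
Then $S=x+y$ and $B=a[x,y]$.

*Proof.* Put $D=\operatorname{ad}z$. Let $B_j(z,x)$ be the part of $B(z,x)$ of degree $j$ in $x$. It is a homogeneous Lie polynomial of degree $j$ in the elements $D^ix$. Moreover $B_1(z,x)=\sum_{i\ge1}b_iD^ix$ with $b_1=a$.

Suppose $S\ne x+y$. Let $f$ be the lowest nonzero homogeneous part of $S-x-y$, of degree $d\ge2$. The terms of total degree $d$ in $x,y$ in the first identity give
$$B_d(z,x+y)+\sum_i b_iD^if(x,y)=B_d(z,x)+B_d(z,y)+f\Big(\sum_i b_iD^ix,\sum_i b_iD^iy\Big).$$

Let $c_0,c_1,\dots$ be commuting indeterminates. By elimination, the assignments $D^ix\mapsto c_ix$ and $D^iy\mapsto c_iy$ define a homomorphism from the ideal generated by $x,y$ to $L_{R[c_0,c_1,\dots]}(x,y)$. It kills the three terms $B_d$, since each becomes a sum of brackets of multiples of one element. By the Leibniz rule, what remains is
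$$\Bigg(\sum_i b_i\sum_{i_1+\dots+i_d=i}\binom{i}{i_1,\dots,i_d}c_{i_1}\cdots c_{i_d}-\Big(\sum_{i\ge1}b_ic_i\Big)^d\Bigg)f=0.$$
The coefficient of $c_0^{d-1}c_1$ gives $daf=0$, so $df=0$. The coefficient of $c_1^d$ gives $(d!\,b_d-a^d)f=0$. Hence $f=0$, a contradiction.

Thus $S=x+y$, and $B$ is additive in each argument. Suppose an associative word occurring in $B(z,x)$ contains $x$ at least twice. Replace its first $x$ by $y$. The new word occurs in $B(z,x+y)$ but not in $B(z,x)+B(z,y)$, which is impossible. The same argument applies to the other variable, so $B=a[x,y]$. ∎

**Lemma 2.** Let $k$ be a field, $0\ne w\in k\langle X\sqcup\{z\}\rangle$, and let $x,y\in X$ be distinct. If $\nu>\deg w$, the substitution $z\mapsto(\operatorname{ad}x)^\nu y$ does not kill $w$.

*Proof.* Use a degree-lexicographic order with $x>y$. The leading word of the image of a word $v$ is obtained by replacing each $z$ in $v$ by $x^\nu y$. If $v$ has length less than $\nu$, these are the only occurrences of $x^\nu y$ in the result, so $v$ can be recovered. Thus the images of the words of $w$ have distinct leading words and are linearly independent. ∎

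## 3. Proof of Theorem A and the Corollary

Write $L'=L_{K'}(Y)$ and let $\Phi$ be the given isomorphism. Since $\operatorname{End}L$ is noncommutative, $|Y|\ge2$. By symmetry we may assume $|X|\le|Y|$.

For a $K'$-module $Q$, let $\mathbb L(Q)$ be the free Lie algebra on the module $Q$. This functor is left adjoint to the forgetful functor, and it commutes with localization.

Fix distinct $x_1,x_2\in X$. Let $e$ be the endomorphism that fixes $x_1$ and kills the other generators. Put $P=\Phi(e)L'$, a retract of $L'$.

**Step 1. The algebra $P$ is abelian, is projective as a module, and satisfies $\Lambda^2P=0$.**

The monoid $\operatorname{End}P\cong e(\operatorname{End}L)e\cong(K,\cdot)$ is commutative. The module $\bar P=P/[P,P]$ is a direct summand of $K'^{(Y)}$.

Let $\mathfrak m$ be a maximal ideal of $K'$. Since $P$ is a retract of a free algebra, every linear endomorphism of $\bar P/\mathfrak m\bar P$ lifts to an endomorphism of $P$. So this vector space has dimension at most one. Projective modules over local rings are free [Ka], so $\Lambda^2\bar P$ vanishes locally and hence vanishes.

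It follows that $[P,P]=[P,[P,P]]$. Thus $[P,P]$ lies in every term of the lower central series of $L'$, and is zero. This proves the claim.

In particular, every linear map from $P$ to a Lie $K'$-algebra $A$ is a Lie homomorphism. Put $H(A)=\operatorname{Hom}_{K'}(P,A)$.

**Step 2. We have $L'\cong\mathbb L(P^{(X)})$, and $P$ is an invertible module.**

Define
$$s:L\to H(L'),\qquad s(\alpha x_1)=\Phi(\alpha)|_P\quad(\alpha\in\operatorname{End}L).$$
The conditions $\alpha x_1=\beta x_1$, $\alpha e=\beta e$ and $\Phi(\alpha)|_P=\Phi(\beta)|_P$ are equivalent. Also, every map in $H(L')$ extends to an endomorphism of $L'$. So $s$ is a well-defined bijection, and
$$s(\alpha w)=\Phi(\alpha)\circ s(w).\tag{1}$$
Since $\Phi$ preserves the zero of the semigroup, $s(0)=0$.

Let $F=\mathbb L(P^{(X)})$. Let $j:F\to L'$ be the homomorphism that equals $s(x)$ on the copy of $P$ indexed by $x$. By (1) and the freeness of $L$, the map
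$$\operatorname{Hom}(L',A)\to\operatorname{Hom}(F,A),\qquad\beta\mapsto\beta j,$$
is bijective for $A=L'$. It is therefore bijective for every retract $A$ of $L'$.

We claim that $F$ is isomorphic to such a retract. If $Y$ is infinite, this holds because $P^{(X)}$ is a summand of $K'^{(X\times Y)}\cong K'^{(Y)}$. If $Y$ is finite, take $A=K'$. Then the map $P^X\to K'^Y$ induced by $j$ on abelianizations has bijective dual. Both modules are finitely generated projective, so they are isomorphic, and $F\cong L'$.

Taking $A=F$ gives $r$ with $rj=1$. Then $(jr)j=j$, so $jr=1$. We identify $L'$ with $F$ through $j$.

Since $P^{(X)}$ is free and nonzero, there are finitely many $f_i\in P^*$ and $u_i\in P$ with $\sum f_i(u_i)=1$. Since $\Lambda^2P=0$, we have $f_i(u_i)v=f_i(v)u_i$ for all $v\in P$. Hence the $u_i$ generate $P$, and $P$ is finitely generated projective of rank one.

By (1), $s$ maps $eL=Kx_1$ bijectively onto $\operatorname{Hom}(P,P)=K's(x_1)$. This defines a bijection $\sigma:K\to K'$ with $s(\lambda x_1)=\sigma(\lambda)s(x_1)$. Applying (1) again gives
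$$s(\lambda w)=\sigma(\lambda)s(w).\tag{2}$$

**Step 3. The transported operations.**

Put
$$p_1=s(x_1),\quad p_2=s(x_2),\quad S=s(x_1+x_2),\quad B=s([x_1,x_2]).$$
By (1), $\Phi$ takes the projection onto $L_K(x_1,x_2)$ to the projection onto $\mathbb L(P\oplus P)$. So $S$ and $B$ take values in $\mathbb L(P\oplus P)$.

A pair $p,q\in H(A)$ defines a homomorphism $\mathbb L(P\oplus P)\to A$. Composing it with $S$ and $B$ gives operations $S(p,q)$ and $B(p,q)$ on $H(A)$, natural in $A$. By (1),
$$s(u+v)=S(su,sv),\qquad s([u,v])=B(su,sv).\tag{3}$$

Consequently $H(L')$ satisfies both distributive laws of Lemma 1, as well as
$$S(p,0)=S(0,p)=p,\qquad B(p,0)=B(0,p)=0.$$
These identities hold in every $H(A)$. Indeed, by naturality it suffices to check them for $A=\mathbb L(P^3)$. This algebra embeds in a free algebra of finite rank, and hence in $L'$.

Fix a maximal ideal $\mathfrak m$, put $R=K'_{\mathfrak m}$, and choose a generator of $P_{\mathfrak m}$. This identifies $H(A)$ with $A$ for every Lie $R$-algebra $A$. The two operations become Lie polynomials $S_{\mathfrak m},B_{\mathfrak m}\in L_R(x,y)$. Modulo degree $\ge3$ they have the form
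$$S_{\mathfrak m}\equiv x+y+c[x,y],\qquad B_{\mathfrak m}\equiv a[x,y].$$

We show that $a$ is a unit. Let $A$ be the Heisenberg algebra over $K'/\mathfrak m$, with basis $x,y,[x,y]$. Let $\pi:L'\to A$ be the surjection with $\pi p_1=x$ and $\pi p_2=y$ that kills the other copies of $P$. Since $P$ is projective, the map
$$\zeta:L\to H(A)=A,\qquad\zeta(w)=\pi\circ s(w),$$
is onto.

If $a$ is not a unit, then $B_{\mathfrak m}$ vanishes on $A$. By (2) and (3), $\zeta$ then vanishes on the submodule spanned by $[L,L]$ and $X\setminus\{x_1,x_2\}$. Every value of $\zeta$ therefore has the form
$$S_{\mathfrak m}(\lambda x,\mu y)=\lambda x+\mu y+c\lambda\mu[x,y].$$
The element $[x,y]$ is not of this form, a contradiction.

Lemma 1 now gives $S_{\mathfrak m}=x+y$ and $B_{\mathfrak m}=a[x,y]$.

**Step 4. Conclusion.**

Step 3 applies to every $\mathfrak m$. Hence $S=p_1+p_2$, and $B$ maps $P$ isomorphically onto the part of $\mathbb L(P\oplus P)$ of bidegree $(1,1)$, which is $P\otimes P$. Since $P$ is invertible, $P\cong P\otimes P$ implies $P\cong K'$.

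Let $u$ generate $P$. Then $B(u)=b[p_1u,p_2u]$ for a unit $b$. Replacing $u$ by $bu$, we may assume $b=1$. Define $t(w)=s(w)(u)$. By (3), $t$ is an isomorphism of Lie rings. By (2), $\sigma$ is a ring isomorphism and $t$ is $\sigma$-semilinear. By (1), $\Phi(\alpha)=t\alpha t^{-1}$.

For uniqueness, let $t$ be a semi-automorphism of $L$ commuting with $\operatorname{End}L$. Commuting with $e$ gives $tx_1=cx_1$ for some $c\in K$, and then $tw=cw$ for all $w$. So $c$ is a unit, and preservation of brackets gives $c^2=c$. Thus $t=1$. ∎

**Proof of the Corollary.**

(1) Theorem A gives $t:L\to\Phi(L)$. For $A\in\mathcal C$, define
$$t_A(\alpha x_1)=\Phi(\alpha)(tx_1)\qquad(\alpha:L\to A).$$
The set $t(X)$ freely generates $\Phi(L)$, and $\Phi(e)=tet^{-1}$. As in Step 2, full faithfulness shows that $t_A$ is a well-defined bijection. It is natural in $A$, and $t_L=t$. Hence $t_A\alpha=\Phi(\alpha)t$. Any two elements of $A$ lie in the image of a single $\alpha$, so $t_A$ is a semi-isomorphism with the same $\sigma$ as $t$.

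(2) Apply (1). By uniqueness, $\Phi\mapsto\sigma$ is a well-defined homomorphism, and its kernel consists of the inner automorphisms. It is onto because $\operatorname{Aut}K$ acts on coefficients.

(3) An equivalence $\Phi$ preserves coproducts and surjections, the latter being the regular epimorphisms. So the image $P$ of the free algebra of rank one is a retract of a free algebra, and $\operatorname{End}P$ is commutative. Step 1 applies to $P$. The abelian algebra $K'$ is a quotient of a coproduct of copies of $P$, so $P$ is invertible by the argument in Step 2.

Now $P$ is a summand of some $K'^r$, and $K'$ is a summand of some $P^r$. Eilenberg's swindle gives
$$P^{(\mathbb N)}\cong P^{(\mathbb N)}\oplus K'^{(\mathbb N)}\cong K'^{(\mathbb N)}.$$
So $\Phi(L_K(\mathbb N))\cong\mathbb L(P^{(\mathbb N)})$ is free, and (1) applies. ∎

## 4. The normalizer of Aut L among formal automorphisms

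In this section and the next, $k$ and $n\ge4$ are as in Theorem B. The hypothesis on $k$ says exactly that $k^\times$ has an element of infinite order.

Put $L=L_k(x_1,\dots,x_n)=\bigoplus_{d\ge1}L_d$ and $G=\operatorname{Aut}L$. Let $\widehat G\supset G$ be the group of formal substitutions $x_i\mapsto y_i\in\prod_dL_d$ with invertible linear part. Taking linear parts gives
$$G=N\rtimes GL_n(k),\qquad\widehat G=\widehat N\rtimes GL_n(k).$$
The degree filtration shows that $\widehat N$ is residually nilpotent.

Let $s_\lambda$ be the scalar automorphism $x_i\mapsto\lambda x_i$. For $f$ not involving $x_i$, let $e_i(f)$ send $x_i$ to $x_i+f$ and fix the other generators. Let $f\partial_i$ be the derivation that sends $x_i$ to $f$ and kills the other generators.

**Lemma 3.** Over any field, let $\delta$ be a derivation that sends every generator into $L_d$, where $d\ge2$. If $\delta$ commutes with $[x_a,x_b]\partial_i$ for all distinct $a,b,i$, then $\delta=0$.

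*Proof.* If $a,b,i,j$ are distinct and $u$ is a Lie polynomial in $x_a,x_b$, then
$$\big[u\partial_j,\,[x_a,x_j]\partial_i\big]=[x_a,u]\partial_i.$$
Since $n\ge4$, induction on $\nu$ shows that $\delta$ commutes with $u_\nu\partial_i$, where $u_\nu=(\operatorname{ad}x_a)^\nu x_b$, for all $\nu\ge1$ and all distinct $a,b,i$.

Let $r\ne i$ and $w=\delta x_r$. Then $u_\nu\partial_i(w)=0$ for all $\nu$. By Lemma 2, $z\partial_i(w)=0$ for a new variable $z$. In the associative algebra, $z\partial_i$ replaces one occurrence of $x_i$ by $z$ in all possible ways, and no cancellation can occur. So $w$ does not involve $x_i$. This holds for every $i\neq r$, so $w$ is a Lie polynomial of degree $d\ge2$ in $x_r$ alone. Hence $w=0$. ∎

**Lemma 4.** Let $A$ be an infinite finitely generated domain with fraction field $F$. There is a finite set $\mathcal S$ of nontrivial absolute values on $F$ such that $\max_{v\in\mathcal S}|c|_v\ge1$ for every nonzero $c\in A$.

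*Proof.* If $F$ is a number field, take the archimedean places and the finitely many places at which some generator of $A$ is not integral. The product formula gives the claim.

Otherwise $F$ is transcendental over its prime field $F_0$. By Noether normalization, $F_0A$ is integral over a polynomial ring $F_0[T_1,\dots,T_r]$ with $r\ge1$. Let $\mathcal S$ consist of the finitely many extensions to $F$ of the absolute value $2^{\deg}$ on $F_0(T_1,\dots,T_r)$. The constant term of the minimal polynomial of $c$ is a nonzero polynomial in the $T_i$, so it has absolute value at least one. The same is then true of some conjugate of $c$, which proves the claim. ∎

**Proposition 5.** The normalizer of $G$ in $\widehat G$ is $G$.

*Proof.* Let $h$ normalize $G$. After multiplying by a linear map, we may assume $h\in\widehat N$. Write $y_i=h(x_i)=\sum_dy_{i,d}$ with $y_{i,d}\in L_d$.

*(a) All coefficients of $h$ lie in a finitely generated ring.*

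Let $e$ run through the finitely many automorphisms $e_i([x_a,x_b])$ with $a,b,i$ distinct. Put $D_e=[x_a,x_b]\partial_i$ and $e'=heh^{-1}\in G$. Then $e'$ and $e$ agree on generators modulo degree $\ge3$. Choose an infinite finitely generated subring $A\subset k$ over which all the $e'$ are defined.

For $d\ge2$, let $H_d$ be the derivation $x_r\mapsto y_{r,d}$. Assume inductively that the $y_{r,j}$ with $j<d$ are defined over $A$. Compare the terms of degree $d+1$ in $h(e(x_r))=e'(h(x_r))$. Modulo Lie polynomials over $A$, this gives
$$y_{r,d+1}+H_dD_e(x_r)\equiv y_{r,d+1}+D_eH_d(x_r).$$
So every $[H_d,D_e]$ is defined over $A$.

Consider the map $\delta\mapsto([\delta,D_e])_e$ on derivations that send the generators into degree $d$. It is obtained by extension of scalars from a map of finitely generated free abelian groups. By Lemma 3, that map is injective modulo every prime, so it has a left inverse over $\mathbb Z$. Therefore $H_d$ is defined over $A$, which completes the induction.

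*(b) The coefficients tend to zero in every nontrivial absolute value on $F=\operatorname{Frac}A$.*

Fix such an absolute value. Let $\|w\|$ be the sum of the absolute values of the associative coefficients of $w$. This norm is submultiplicative. Put $a_d=\max_i\|y_{i,d}\|$.

Choose $t\in F$ with $|t|>1$. The automorphism $g=h^{-1}s_th$ lies in $G$ and is defined over $F$. So $g(x_i)=tx_i+Q_i$, where the terms of $Q_i$ have degrees between $2$ and some $D\ge2$. The equality $s_th=hg$ says that $(t^d-t)y_{i,d}$ is the degree $d$ part of $Q_i(y_1,\dots,y_n)$. Hence, for a constant $C$ and all $d\ge2$,
$$a_d\le\frac{Cd^D}{|t|^d-|t|}\,\max\{a_{d_1}\cdots a_{d_j}:\ 2\le j\le D,\ d_1+\dots+d_j=d\}.\tag{4}$$
Here all $d_i$ are positive, and therefore less than $d$.

Fix $\vartheta$ with $|t|^{-1}<\vartheta<1$. There is $d_0\ge2$ such that the fraction in (4) is at most $\vartheta^d$ for $d\ge d_0$. Choose $R$ with $a_d\le R^d$ for $d<d_0$. By (4) and induction, this bound holds for all $d$.

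Moreover, suppose that $a_d\le C_1R_1^d$ for all $d$, with $C_1\ge1$. Then (4) gives $a_d\le C_1^D(\vartheta R_1)^d$ for $d\ge d_0$. So $a_d=O(R_1^d)$ implies $a_d=O((\vartheta R_1)^d)$. Repeating this finitely many times shows that $a_d\to0$.

*(c) The map $h$ is polynomial.*

Take $\mathcal S$ from Lemma 4. For large $d$, every coefficient of $y_{i,d}$ lies in $A$ and has absolute value less than one at every $v\in\mathcal S$. It is therefore zero. So $h(L)\subset L$. The same argument applies to $h^{-1}$, and hence $h\in G$. ∎

## 5. Proof of Theorem B for n ≥ 4

We use two classical theorems.

- **Cohn** [Co]. Over any field, the automorphism group of a free Lie algebra of finite rank is generated by the linear automorphisms and the $e_1(f)$. Consequently $N$ is generated by the $GL_n(k)$-conjugates of the $e_1(f)$ with $f$ multihomogeneous of degree at least two.
- **Isomorphisms of linear groups** (see [OM]). For $n\ge3$ and infinite fields $k,k'$, every isomorphism $GL_n(k)\to GL_n(k')$ is, up to an inner automorphism, of the form $g\mapsto\chi(g)g^\sigma$ or $g\mapsto\chi(g)(g^\sigma)^{-\mathsf T}$. Here $\sigma:k\to k'$ is a field isomorphism and $\chi$ is a homomorphism to $k'^\times$.

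**Lemma 6.** Let $k$ be any infinite field, $n\ge3$, and $E$ an algebraically closed field. If $\rho:SL_n(k)\to GL_m(E)$ is a nontrivial homomorphism, then $m\ge n$. If $m=n$, then $\rho$ is irreducible.

*Proof.* The kernel of $\rho$ is central. Let $B$ and $U$ be the upper triangular and upper unitriangular subgroups of $SL_n(k)$. By the Lie–Kolchin theorem, $B$ has a normal subgroup $B_0$ of finite index such that $\rho(B_0)$ is triangularizable.

The group $B_0$ meets each root subgroup $U_{ij}\subset U$ nontrivially. The diagonal matrices act transitively on $U_{ij}\setminus\{1\}$, so $U_{ij}\subset B_0$. Also, $B_0$ contains a diagonal matrix $t$ with $t_i\ne t_j$. Hence $U\subset[B_0,B_0]$, and $\rho$ embeds $U$ in a unitriangular subgroup of $GL_m(E)$. Comparing nilpotency classes gives $n-1\le m-1$.

If $m=n$ and $\rho$ is reducible, then all its composition factors are trivial. Its image is then nilpotent and perfect, hence trivial, a contradiction. ∎

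Put $M=L_k(x_2,\dots,x_n)$, and let $T\subset GL_n(k)$ be the diagonal torus. We identify its algebraic characters with $\mathbb Z^n=\bigoplus\mathbb Z\varepsilon_i$. A term of multidegree $\mathbf m$ in the image of $x_i$ has *weight* $\gamma=\mathbf m-\varepsilon_i$. Conjugation by $t\in T$ multiplies this term by $\gamma(t)$. In particular, if $f\in M$ is multihomogeneous and $e_1(f)$ has weight $\alpha$, then
$$t\,e_1(f)\,t^{-1}=e_1(\alpha(t)f).\tag{5}$$
The first coordinate of $\alpha$ is $-1$, and the others are nonnegative.

Let $\varphi:G\to G'=N'\rtimes GL_m(k')$ be the given isomorphism.

**Step 1. We have $m=n$ and $\varphi(N)=N'$.**

Let $\rho:G\to GL_m(k')$ be $\varphi$ followed by taking the linear part. Its kernel is residually nilpotent, so $\rho$ is nontrivial on the perfect group $SL_n(k)$. Hence $k'$ is infinite, and $m\ge n$ by Lemma 6. By symmetry, $m=n$.

By Lemma 6 and Schur's lemma, every $\rho(s_\lambda)$ is scalar. For $f\in M$ homogeneous of degree $d\ge2$,
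$$s_\lambda e_1(f)s_\lambda^{-1}e_1(f)^{-1}=e_1\big((\lambda^{d-1}-1)f\big).$$
Choosing $\lambda^{d-1}\ne1$ shows that $\rho$ kills all such $e_1(f)$. By Cohn's theorem, $\varphi(N)\subset N'$. Symmetry gives equality.

Thus $\varphi$ induces an isomorphism $\bar\varphi:GL_n(k)\to GL_n(k')$. After composing $\varphi$ with conjugation by a semi-isomorphism, we may assume that $G'=G$ and that
$$\bar\varphi(g)=\chi(g)g\qquad\text{or}\qquad\bar\varphi(g)=\chi(g)g^{-\mathsf T}.$$
Put $\eta=1$ in the first case and $\eta=-1$ in the second. On the centre, $\bar\varphi(s_\lambda)=s_{\mu(\lambda)}$ for an automorphism $\mu$ of $k^\times$.

**Step 2. Formal linearization.**

Choose $\lambda$ of infinite order, and put $\omega=\mu(\lambda)$, which also has infinite order. Suppose that $g\in\widehat G$ satisfies $g(x_i)\equiv\omega x_i+w_i$ modulo degree $>d$, where $w_i\in L_d$ and $d\ge2$. Let $h_d$ be the substitution $x_i\mapsto x_i+w_i/(\omega-\omega^d)$. Then $h_d^{-1}gh_d\equiv s_\omega$ modulo degree $>d$.

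Doing this for $d=2,3,\dots$ gives $h\in\widehat N$ with $h^{-1}\varphi(s_\lambda)h=s_\omega$. Define
$$\psi:G\to\widehat G,\qquad\psi(g)=h^{-1}\varphi(g)h.$$
The centralizer of $s_\omega$ in $\widehat G$ is $GL_n(k)$. Therefore $\psi=\bar\varphi$ on $GL_n(k)$. Also $\psi(N)\subset\widehat N$.

**Step 3. The map $\bar\varphi$ is the identity.**

Taking quadratic parts gives a $GL_n(k)$-equivariant homomorphism $\kappa:\widehat N\to W=\operatorname{Hom}(L_1,L_2)$. Since $h\in\widehat N$, we have $\kappa\psi(N)=\kappa\varphi(N)=\kappa(N)$.

Let $\Sigma\subset W$ be the $k$-span of the elements $\kappa\psi(e_1(f))$ with $f\in[M,M]$. The group of these $e_1(f)$ is normalized by the parabolic subgroup stabilizing $kx_2+\dots+kx_n$. So $\Sigma$ is stable under this parabolic subgroup or its transpose. In either case it is stable under a Borel subgroup $B\supset T$.

Let $B^-$ be the opposite Borel subgroup. List the generators in the order of the flag fixed by $B^-$. Let $x_l$ be the first, and let $x_i,x_j$ be the last two. For $w\in W$, let $\xi(w)$ be the coefficient of $[x_i,x_j]$ in $w(x_l)$. Then $\ker\xi$ is stable under $B^-$.

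Suppose $\xi(\Sigma)=0$. Then $\xi(g\Sigma)=0$ for $g\in B^-B$, and hence for all $g\in GL_n(k)$ by Zariski density. By Cohn's theorem, $\xi$ vanishes on $\kappa\psi(N)=\kappa(N)$. This is false, since $e_l([x_i,x_j])\in N$.

So there is a multihomogeneous $f\in M$, of some degree $d\ge2$, with $\xi\kappa\psi(e_1(f))\ne0$. Let $\alpha$ be the weight of $e_1(f)$, put $\beta=\varepsilon_i+\varepsilon_j-\varepsilon_l$, and define
$$\tau(a)=\frac{\xi\kappa\psi(e_1(af))}{\xi\kappa\psi(e_1(f))}\qquad(a\in k).$$
The map $\tau$ is additive, and $\tau(1)=1$. By (5), $\tau(\alpha(t)a)=\beta(\bar\varphi(t))\tau(a)$. Since $\alpha:T\to k^\times$ is onto, $\tau$ is a field embedding, and
$$\tau(\alpha(t))=\beta(\bar\varphi(t))=\chi(t)\beta(t)^\eta\qquad(t\in T).\tag{6}$$

Put $\mathbf 1=(1,\dots,1)$. The character $\chi$ is trivial on $SL_n(k)$. So (6) shows that every cocharacter orthogonal to $\alpha$ and $\mathbf 1$ is orthogonal to $\beta$. Neither $\alpha$ nor $\beta$ is proportional to $\mathbf 1$. Hence $\alpha=q\beta+r\mathbf 1$ with $q,r\in\mathbb Q$ and $q\ne0$.

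The smallest coordinate of $\alpha$ is $-1$, and it occurs exactly once. This forces $q>0$ and $r=q-1$. Since $n\ge4$, the vector $\beta$ has a zero coordinate, so $r$ is an integer. Thus $q$ is a positive integer, and summing coordinates gives
$$d-1=q+n(q-1)\ge q.\tag{7}$$
The zero coordinate also shows that $\beta$ maps $T\cap SL_n(k)$ onto $k^\times$. So (6) gives
$$\tau(a)^q=a^\eta\qquad(a\in k^\times).$$

Suppose $\eta=-1$. Apply this equation to $a$ and $a+1$, where $a\ne0,-1$. Then $b=\tau(a)$ satisfies $(b+1)^q(1+b^q)=b^q$. This equation has only finitely many solutions, a contradiction. So $\eta=1$.

Taking $t=s_\lambda$ in (6) and raising to the power $q$ gives $\mu(\lambda)^q=\lambda^{d-1}$. The same argument for $\varphi^{-1}$ gives positive integers $q',d'$ with $d'-1\ge q'$ and $\lambda^{q'}=\mu(\lambda)^{d'-1}$. Since $\lambda$ has infinite order,
$$qq'=(d-1)(d'-1).$$
By (7), $q=1$. Hence $\alpha=\beta$ and $\tau=\mathrm{id}$. Now (6) shows that $\chi$ is trivial on $T$, and therefore on $GL_n(k)$.

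**Step 4. The map $\varphi$ is conjugation by a formal automorphism.**

We now know that $\psi$ fixes $GL_n(k)$ pointwise. Let $f\in M$ be multihomogeneous of degree at least two, and let $\alpha$ be the weight of $e_1(f)$. The element $\psi(e_1(f))\in\widehat N$ commutes with $\ker\alpha\subset T$. So the weight $\gamma$ of each of its nonlinear terms is trivial on $\ker\alpha$.

Since $\alpha_1=-1$, the last $n-1$ entries of an element of $\ker\alpha$ are arbitrary. It follows that $\gamma=-\gamma_1\alpha$. Both $\gamma$ and $\alpha$ have positive coordinate sum, and $\gamma_1\ge-1$. Hence $\gamma=\alpha$.

A term of weight $\alpha$ must occur in the image of $x_1$ and have the multidegree of $f$. Consequently there is an additive injection $\theta:M\to M$, preserving multidegrees and fixing linear elements, such that
$$\psi(e_1(f))=e_1(\theta f)\qquad(f\in M).$$
In particular $\theta[x_2,x_3]=c[x_2,x_3]$ with $c\ne0$. Replacing $h$ by $hs_c$, we may assume $c=1$.

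If $g\in G$ fixes $x_1$ and $g(M)=M$, then $ge_1(f)g^{-1}=e_1(gf)$. So $\theta$ commutes with every such $g$ that satisfies $\psi(g)=g$. Using permutations, we see that $\theta$ fixes $[x_j,x_2]$ for all $j\ge3$.

Put $M_0=L_k(x_3,\dots,x_n)$, and suppose that $\theta$ fixes some $u\in M_0$. Then $\psi$ fixes $e_1(u)$, and hence also its linear conjugate $e_2(u)$. So $\theta$ commutes with $e_2(u)$, and it fixes
$$e_2(u)[x_j,x_2]-[x_j,x_2]=[x_j,u]\qquad(j\ge3).$$
By induction on degree and additivity, $\theta$ fixes $M_0$ pointwise and commutes with $e_2(u)$ for all $u\in M_0$.

Since $\theta$ preserves multidegrees, it also commutes with the substitution $x_2\mapsto0$. Hence it commutes with every substitution $x_2\mapsto u\in M_0$. All these substitutions therefore kill $\theta f-f$, for every $f\in M$. Since $M_0$ has rank at least two, Lemma 2 gives $\theta f=f$.

By Cohn's theorem, $\psi$ is the identity on $G$. That is, $\varphi(g)=hgh^{-1}$ for all $g\in G$.

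**Step 5. Conclusion.**

The element $h$ normalizes $G$, so $h\in G$ by Proposition 5. This proves existence.

For uniqueness, let $t$ be a $\sigma$-semilinear automorphism of $L$ that commutes with $GL_n(k)$ and with $e_1([x_2,x_3])$. The linear part of $ts_\lambda t^{-1}$ is $s_{\sigma(\lambda)}$, so $\sigma=1$. Since $t$ commutes with a scalar of infinite order, it is linear. Since it commutes with $GL_n(k)$, it equals some $s_c$. Commuting with $e_1([x_2,x_3])$ gives $c=1$. ∎

## 6. Failure in ranks at most three

Let $k$ be as in Theorem B.

For $n=1,2$ we have $G=GL_n(k)$. The automorphism $g\mapsto g^{-1}$ (for $n=1$) or $g\mapsto g/\det g$ (for $n=2$) inverts the scalars. A semi-inner automorphism acts on the scalars by a field automorphism, and inversion is not one because $k$ is infinite.

For $n=3$, put
$$J=\{e_1(f):f\in L_k(x_2,x_3)\}\rtimes\big(GL(kx_1)\times GL(kx_2+kx_3)\big).$$
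By [ANU, Theorem 1] and Cohn's theorem, $G$ is the free product of $GL_3(k)$ and $J$ amalgamated over their intersection.

Choose any $c_d\in k^\times$ for $d\ge3$, and put $c_1=c_2=1$. The rule $e_1(f)\mapsto e_1(c_df)$, for $f$ homogeneous of degree $d$, defines an automorphism of $J$ that fixes $J\cap GL_3(k)$ pointwise. It extends to an automorphism of $G$ fixing $GL_3(k)$ pointwise and fixing $e_1([x_2,x_3])$. By the uniqueness argument of Step 5, this automorphism is semi-inner only if every $c_d$ equals $1$.

Thus $\prod_{d\ge3}k^\times$ embeds in $\operatorname{Out}(G)$, and none of its nontrivial elements is semi-inner. This completes the proof of Theorem B. ∎
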